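\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\title[Radial solutions of polyharmonic systems]{Classification of Radial Solutions to Polyharmonic Lane--Emden Equations and Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the radial solutions, positive or sign-changing, of the Dirichlet problem for polyharmonic Lane--Emden equations and cyclic systems in balls and annuli. The orders are arbitrary and no variational structure is assumed. For all positive exponents whose product is not one, there is at most one pair of solutions with a given number of nodes. When the product exceeds one, every number of nodes occurs in an annulus. In a ball, either every number of nodes occurs, or there is no nontrivial radial solution and the system has a positive entire solution. For one equation, and for two equations of equal order, the threshold is the Sobolev exponent and the critical hyperbola respectively. The case of no nodes answers a question of Cassani and Schiera. The proof of uniqueness replaces shooting by a sliding argument for logarithmic derivatives.
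\end{abstract}
\maketitle

\section{Introduction}

\noindent The radial solutions of the Lane--Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=|u|^{p-1}u & \text{in }\Omega\subset\R^N,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$ and $\Omega$ is a ball or an annulus, are completely known. Uniqueness of the positive solution in a ball goes back to Gidas, Ni and Nirenberg \cite{GNN}. More generally, for each $k\ge0$ there is exactly one pair $\pm u$ of radial solutions with $k$ nodes. This holds for every $p$ in an annulus, by the work of Ni and Nussbaum \cite{NN}, and for subcritical $p$ in a ball, see \cite{Kaj}. Weighted versions are due to Yanagida \cite{Yan}, among others. These results rest on shooting with a single parameter and on Sturm's comparison theorem.

Much less is known for the polyharmonic problem
\begin{equation}\label{eq}
\begin{cases}
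(-\Delta)^\alpha u=|u|^{p-1}u & \text{in }\Omega,\\
u=\partial_\nu u=\dots=\partial_\nu^{\alpha-1}u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
For $\alpha=2$ in a ball, uniqueness of the positive solution was proved in \cite{Dal95,FGW}. The sign-changing radial solutions were treated in that case by Lazzo and Schmidt \cite{LS09}, who used the fact that, after scaling, the solutions of the initial value problem form an ordered one-parameter family. Positive solutions in a ball are also known to be unique for the Lane--Emden system \cite{Dal04}, for three second order equations \cite{CWS}, and for a fourth order equation coupled with a second order one \cite{Sch}. In an annulus, existence of a positive radial solution for $\alpha=2$ was shown in \cite{Dal93}.

Cassani and Schiera \cite{CS} proved uniqueness of the positive solution in a ball for $\alpha\le4$, and for cyclic systems of such equations. They also obtained a positive solution of these systems under a condition of Serrin type, and they left uniqueness for $\alpha\ge5$ as an open problem. We are not aware of earlier uniqueness theorems for sign-changing solutions when $\alpha\ge3$, or of a higher order counterpart of the theorem of Ni and Nussbaum.

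\subsection*{Main results}
Let $N\ge2$. Let $\Omega$ be either the annulus $\{r_0<|x|<1\}$ with $0<r_0<1$, or the unit ball $B_1$, in which case we put $r_0=0$. We consider
\begin{equation}\label{sys}
\begin{cases}
(-\Delta)^{\alpha_j}u_j=K_j(|x|)\,|u_{j+1}|^{p_j-1}u_{j+1} & \text{in }\Omega,\\
u_j=\partial_\nu u_j=\dots=\partial_\nu^{\alpha_j-1}u_j=0 & \text{on }\partial\Omega,
\end{cases}
\qquad j=1,\dots,m,
\end{equation}
where $m\ge1$, $u_{m+1}=u_1$, the $\alpha_j$ are positive integers and $p_j>0$. We set
\[ P=p_1p_2\cdots p_m. \]
The main case is $K_j\equiv1$. More generally we allow weights with the following property, which includes the H\'enon weights $|x|^{\beta}$, $\beta\ge0$.
\begin{itemize}
\item[(K)] For some $\beta_j\ge0$, the function $r^{-\beta_j}K_j(r)$ is continuous and positive on $[r_0,1]$, and $\log K_j(r)$ is a concave function of $\log r$.
\end{itemize}
Solutions are classical, that is $u_j\in C^{2\alpha_j}(\overline\Omega)$. A radial solution \emph{has $k$ nodes} if $u_1$, as a function of $r=|x|$, has exactly $k$ zeros in $(r_0,1)$.

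\begin{theorem}\label{thm:uniq}
Assume \textup{(K)} and $P\ne1$. For every $k\ge0$, problem \eqref{sys} has at most one pair $\pm(u_1,\dots,u_m)$ of radial solutions with $k$ nodes. For such a solution, each $u_j$ has exactly $k$ zeros in $(r_0,1)$, all simple, and $ru_j'/u_j$ is strictly decreasing on each nodal interval. If $P>1$, every nontrivial radial solution has finitely many nodes.
\end{theorem}

\noindent There is no restriction on the orders or on the dimension, and the nonlinearities need not be Lipschitz continuous. The second result determines which nodal classes are occupied.

\begin{theorem}\label{thm:ex}
Let $K_j\equiv1$ and $P>1$.
\begin{enumerate}
\item[(i)] If $\Omega$ is an annulus, then for every $k\ge0$ problem \eqref{sys} has exactly one pair of radial solutions with $k$ nodes.
\item[(ii)] If $\Omega=B_1$, exactly one of the following holds:
\begin{enumerate}
\item[(A)] for every $k\ge0$, problem \eqref{sys} has exactly one pair of radial solutions with $k$ nodes;
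\item[(B)] the equations in \eqref{sys} have a bounded radial solution in $\R^N$ with positive components.
\end{enumerate}
In case \textup{(B)}, problem \eqref{sys} has no nontrivial radial solution.
\item[(iii)] If \textup{(B)} holds for some exponents, it still holds when any of them is increased.
\end{enumerate}
\end{theorem}

\noindent Thus a single nontrivial radial solution in the ball forces (A). For example, (A) holds under the Serrin type condition of \cite[Theorem 2]{CS}. On the other hand, (B) holds if $N>2\max_j\alpha_j$ and $p_j\ge(N+2\alpha_j)/(N-2\alpha_{j+1})$ for all $j$. Indeed, when these are equalities, suitable multiples of $(1+r^2)^{\alpha_j-N/2}$ solve the system. In the two basic variational cases the threshold is explicit.

\begin{corollary}\label{cor:eq}
Let $\alpha\ge1$ and $p>1$. If $\Omega$ is an annulus, or if $\Omega=B_1$ and $(N-2\alpha)p<N+2\alpha$, then the radial solutions of \eqref{eq} are exactly
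\[ 0,\ \pm U_0,\ \pm U_1,\ \pm U_2,\ \dots, \]
where $U_k$ has $k$ nodes. Otherwise $0$ is the only radial solution.
\end{corollary}

\noindent The last assertion is known, see \cite{LS08}. Nontrivial solutions of the Dirichlet problem for $(-\Delta)^\alpha u=|u|^p$ in $B_1$ are positive and radial \cite[Theorems 5.7 and 7.1]{GGS}. Hence the case $k=0$ of Corollary \ref{cor:eq} settles the open problem of \cite{CS}.

\begin{corollary}\label{cor:ham}
Let $\alpha\ge1$, $p,q>0$ and $pq>1$. Consider the Dirichlet problem for
\begin{equation}\label{ham}
(-\Delta)^\alpha u=|v|^{q-1}v,\qquad(-\Delta)^\alpha v=|u|^{p-1}u\qquad\text{in }B_1.
\end{equation}
It has exactly one pair of radial solutions with $k$ nodes for every $k\ge0$ if
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}>\frac{N-2\alpha}{N},
\end{equation}
and it has no nontrivial radial solution otherwise.
\end{corollary}

\noindent Other boundary conditions are obtained by writing $(-\Delta)^{\alpha_j}$ as a product of lower powers of $-\Delta$ and imposing Dirichlet conditions for each factor. Factors $-\Delta$ give the Navier conditions. Factors $\Delta^2$, followed by one factor $-\Delta$ if $\alpha_j$ is odd, give the natural conditions introduced in \cite{CS}.

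\begin{corollary}\label{cor:bc}
Theorems \ref{thm:uniq} and \ref{thm:ex} hold for the boundary conditions given by any such factorization. Which of \textup{(A)} and \textup{(B)} occurs does not depend on the factorization.
\end{corollary}

The proofs in \cite{Dal95,CS} rescale two solutions so that they agree at the origin, and then follow the signs of their difference. We never form this difference. We write the problem as a cyclic first order system, dilate one solution, and compare the logarithmic derivatives of corresponding components on corresponding nodal intervals. The comparison is true for large dilations, and we show that it persists until the dilation is the identity. This is a form of the sliding method of Berestycki and Nirenberg \cite{BN}. It relies on the classical fact that integration preserves monotonicity of a quotient, see \cite{Kar}. The counting function in Lemma \ref{lem:count} is the one used by Elias \cite{Eli} and by Mallet-Paret and Smith \cite{MS}. The existence proof combines Borsuk's theorem with a nodal continuation argument in the spirit of Rabinowitz \cite{Rab} and a blow-up analysis as in \cite{GS}.

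\section{Uniqueness in each nodal class: proof of Theorem \ref{thm:uniq}}

\noindent Put $\varphi_p(s)=|s|^{p-1}s$ and $n=\alpha_1+\dots+\alpha_m$. Given a radial solution, denote the functions
\[ u_1,\ -\Delta u_1,\ \dots,\ (-\Delta)^{\alpha_1-1}u_1,\ u_2,\ \dots,\ (-\Delta)^{\alpha_m-1}u_m \]
by $v_1,\dots,v_n$. They satisfy
\begin{equation}\label{second}
-\Delta v_h=\kappa_h\,\varphi_{q_h}(v_{h+1}),\qquad h\in\Z/n\Z,
\end{equation}
where $(\kappa_h,q_h)=(K_j,p_j)$ if $v_h=(-\Delta)^{\alpha_j-1}u_j$, and $(\kappa_h,q_h)=(1,1)$ otherwise. Set $w_h=-r^{N-1}v_h'$ and $y=(y_1,\dots,y_{2n})=(v_1,w_1,\dots,v_n,w_n)$. Then
\begin{equation}\label{first}
y_i'=(-1)^i\rho_i(r)\,\varphi_{e_i}(y_{i+1}),\qquad i\in\Z/2n\Z,
\end{equation}
with $\rho_{2h-1}=r^{1-N}$, $e_{2h-1}=1$, $\rho_{2h}=r^{N-1}\kappa_h$ and $e_{2h}=q_h$. Note that $\prod_ie_i=P$. By (K),
\begin{equation}\label{rho}
r\mapsto\rho_i(\lambda r)/\rho_i(r)\quad\text{is nonincreasing for every }\lambda\ge1.
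\end{equation}

We call the $2\alpha_j$ components built from $u_j$ the $j$-th block. For $r>0$, the $d$-th of them is a nonzero multiple of $u_j^{(d-1)}$ plus a combination of lower derivatives. Hence the Dirichlet conditions say that $y_i=0$ on $\partial\Omega$ for $i\in\cD$, where $\cD$ consists of the first half of each block. At the centre of a ball, $y_i(0)=0$ for all even $i$. In every case, $n$ components vanish at each end of $(r_0,1)$.

We begin with three lemmas. They apply to \eqref{first} on any interval, with any positive continuous coefficients $\rho_i$. Let $z_i$ be the number of zeros of $y_i$ in the open interval under consideration. Rolle's theorem gives $z_i\le z_{i+1}+1$. Going backwards around the cycle, we get
\begin{equation}\label{rolle}
z_i\le z_1+2n\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:finite}
Let $P>1$. Let $y\not\equiv0$ be a solution of \eqref{first} on a compact interval, or let it come from a radial solution of \eqref{second} in a closed ball. Then each component has finitely many zeros.
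\end{lemma}

\begin{proof}
If the zeros of one component accumulate at $s$, then by Rolle's theorem so do the zeros of all the others, and $y(s)=0$. It is therefore enough to show that the closed set $\{y=0\}$ is relatively open.

Let $y(s)=0$, and let $\|\cdot\|$ be the supremum norm on a small neighbourhood of $s$. Integration of \eqref{first} gives $\|y_i\|\le C\|y_{i+1}\|^{e_i}$. If $s$ is the centre of the ball, we integrate \eqref{second} instead and get $\|v_h\|\le C\|v_{h+1}\|^{q_h}$. In both cases $\|y_1\|\le C\|y_1\|^P$, with $C$ independent of the neighbourhood. Since $P>1$ and $y_1(s)=0$, the function $y_1$ vanishes near $s$, and then so does $y$.
\end{proof}

Suppose that the zeros of all components are isolated. At points where no component vanishes, define
\[ \cN(r)=\#\{i:\ y_i(r)y_i'(r)<0\}. \]

\begin{lemma}\label{lem:count}
The function $\cN$ is nonincreasing and has the parity of $n$. If it is constant on an open interval, then in that interval all zeros are simple, and every critical point of $y_i$ is a strict local maximum point of $|y_i|$.
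\end{lemma}

\begin{proof}
The sign of $y_iy_i'$ is that of $(-1)^iy_iy_{i+1}$. The product of these signs over all $i$ is $(-1)^n$, which gives the parity.

Fix a point $s$ and put
\[ S=\{i:\ y_i(s)=0\},\qquad S'=\{i\notin S:\ i+1\in S\}. \]
Each component is strictly monotone on either side of $s$, close to $s$. So an index in $S$ is counted by $\cN$ just before $s$ and is not counted just after $s$. Among the other indices, only those in $S'$ can change their status. Since $i\mapsto i+1$ maps $S'$ injectively into $S$,
\[ \cN(s^-)-\cN(s^+)\ge\#S-\#S'\ge0. \]
If $\cN$ does not drop at $s$, this map is onto, so $S$ contains no two consecutive indices. Moreover, for each $i\in S'$ the product $y_iy_i'$ passes from positive to negative values at $s$. These are the last two assertions.
\end{proof}

Now let all components have finitely many zeros in $I=(r_-,r_+)$, where $-\infty\le r_-<r_+\le\infty$. Near the ends of $I$ each component is monotone. Let $\cL$ and $\cR$ be the sets of indices $i$ such that $y_i\to0$ at $r_-$ and at $r_+$ respectively. We call $y$ \emph{balanced} if $\#\cL=\#\cR=n$. A \emph{nodal interval} of $y_i$ is a connected component of $\{r\in I:\ y_i(r)\ne0\}$.

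\begin{lemma}\label{lem:shape}
If $\#\cL\ge n$ and $\#\cR\ge n-1$, then $\cN\equiv n$, $\#\cL=n$ and $\#\cR\le n$. If $y$ is balanced, every nodal interval $(a,b)$ of $y_i$ is of one of the following types.
\begin{itemize}
\item \emph{Hump:} $y_i$ tends to zero at both ends and has exactly one critical point.
\item \emph{Initial:} $a=r_-$, $i\notin\cL$, and $|y_i|$ decreases to zero without critical points.
\item \emph{Final:} $b=r_+$, $i\notin\cR$, and $|y_i|$ increases from zero without critical points.
\end{itemize}
In particular, the zeros of $y_{i+1}$ in $I$ are exactly the critical points of the humps of $y_i$, and
\begin{equation}\label{zeros}
z_{i+1}=z_i+\mathbf 1_{\cL}(i)+\mathbf 1_{\cR}(i)-1.
\end{equation}
\end{lemma}

\begin{proof}
Indices in $\cL$ are not counted by $\cN$ near $r_-$, while indices in $\cR$ are counted near $r_+$. By Lemma \ref{lem:count},
\[ n-1\le\#\cR\le\cN\le2n-\#\cL\le n. \]
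By parity $\cN\equiv n$, and the first assertion follows.

If $y$ is balanced, these inequalities also show that $|y_i|$ decreases near $r_-$ for $i\notin\cL$, and increases near $r_+$ for $i\notin\cR$. All critical points are strict local maximum points of $|y_i|$. Hence a nodal interval contains at most one of them, and it contains one exactly when $|y_i|$ increases near its left end and decreases near its right end. For the same reason, $|y_i|$ cannot decrease near the left end and increase near the right end. This leaves the three types. The right-hand side of \eqref{zeros} is the number of humps of $y_i$.
\end{proof}

On each nodal interval of a balanced solution we put
\[ X_i(r)=\frac{ry_i'(r)}{y_i(r)}. \]
For a solution of \eqref{sys}, the function $X_i$ extends continuously, with values in $[-\infty,\infty]$, to the endpoints of the nodal interval other than $0$. At an endpoint where $y_i$ vanishes,
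\begin{equation}\label{infinite}
X_i=+\infty\ \text{ at a left end},\qquad X_i=-\infty\ \text{ at a right end}.
\end{equation}
Indeed, near such an endpoint $s$, the function $|y_{i+1}|$ is either bounded away from zero or tends monotonically to zero. In both cases integration of \eqref{first} gives $|y_i(r)|\le C|r-s|\,|y_i'(r)|$.

\subsection{The sliding argument}
Let $y$ and $\tilde y$ correspond to two radial solutions of \eqref{sys} with $k$ nodes. By \eqref{rolle} and Lemma \ref{lem:shape}, both are balanced on $(r_0,1)$. For both, $\cR=\cD$, while $\cL$ is $\cD$ in an annulus and is the set of even indices in the ball. By \eqref{zeros}, $y_i$ and $\tilde y_i$ have the same number of zeros. We number their nodal intervals from left to right and denote them by $J_{i,l}$ and $\tilde J_{i,l}$. The type of these intervals depends only on $(i,l)$.

For $\lambda\ge1$ put $Y_i(r)=y_i(\lambda r)$. We say that $\lambda$ is \emph{admissible} if the following hold for all $i$ and $l$.
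\begin{enumerate}
\item[(a)] The $l$-th zero of $Y_i$ in $(r_0/\lambda,1/\lambda)$ is at most the $l$-th zero of $\tilde y_i$ in $(r_0,1)$.
\item[(b)] $X_i(\lambda r)\le\tilde X_i(r)$ for $r\in O_{i,l}:=\lambda^{-1}J_{i,l}\cap\tilde J_{i,l}$.
\end{enumerate}
The set of admissible values is closed in $[1,\infty)$. We prove that it is open in $(1,\infty)$ and contains all large numbers. In Steps 1--4, $\lambda>1$ is admissible.

\medskip
\noindent\textit{Step 1. Two integral inequalities.}
Condition (b) says that $|Y_i/\tilde y_i|$ is nonincreasing on $O_{i,l}$. By \eqref{rho}, the quotient
\begin{equation}\label{H}
H_i(r):=\left|\frac{Y_i'(r)}{\tilde y_i'(r)}\right|=\lambda\,\frac{\rho_i(\lambda r)}{\rho_i(r)}\left|\frac{Y_{i+1}(r)}{\tilde y_{i+1}(r)}\right|^{e_i}
\end{equation}
is then nonincreasing on each of the intervals $O_{i+1,l'}$.

Fix $(i,l)$ and write $\lambda^{-1}J_{i,l}=(a,b)$ and $\tilde J_{i,l}=(\tilde a,\tilde b)$. Let $c\in[a,b]$ be the point such that $|Y_i|$ increases on $(a,c)$ and decreases on $(c,b)$. Thus $c=a$ for an initial interval and $c=b$ for a final one. Define $\tilde c$ in the same way.

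By Lemma \ref{lem:shape}, for a hump $c$ and $\tilde c$ are zeros of $Y_{i+1}$ and $\tilde y_{i+1}$ with the same number. So (a) gives
\[ a\le\tilde a,\qquad c\le\tilde c,\qquad b\le\tilde b \]
for all three types. By the same lemma, the intervals $(a,c)$ and $(\tilde a,\tilde c)$, if nonempty, lie in nodal intervals of $Y_{i+1}$ and $\tilde y_{i+1}$ with the same number. The same is true of $(c,b)$ and $(\tilde c,\tilde b)$. Hence $H_i$ is nonincreasing on $(\tilde a,c)$ and on $(\tilde c,b)$.

If the first of these intervals is nonempty then $\tilde y_i(\tilde a)=0$, and if the second is nonempty then $Y_i(b)=0$. Therefore, for $\tilde a<r<c$,
\begin{equation}\label{up}
|Y_i(r)|=|Y_i(\tilde a)|+\int_{\tilde a}^rH_i|\tilde y_i'|\ \ge\ |Y_i(\tilde a)|+H_i(r)|\tilde y_i(r)|,
\end{equation}
and for $\tilde c<r<b$,
\begin{equation}\label{down}
|Y_i(r)|=\int_r^bH_i|\tilde y_i'|\ \le\ H_i(r)\bigl(|\tilde y_i(r)|-|\tilde y_i(b)|\bigr).
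\end{equation}
These inequalities extend to $r=c$ and to $r=\tilde c$ respectively, whenever $H_i$ has a finite limit there.

\medskip
\noindent\textit{Step 2. The inequalities in \textup{(a)} are strict.}
Suppose not. Among all components and all pairs of corresponding zeros that coincide, choose the pair furthest to the right. Let it belong to $Y_{i+1}$ and $\tilde y_{i+1}$. By Lemma \ref{lem:shape}, it is a point $c=\tilde c$ for two corresponding humps of $Y_i$ and $\tilde y_i$.

Both zeros are simple, so by \eqref{H} the function $H_i$ has a finite positive two-sided limit $H_i(c)$. Letting $r\to c$ in \eqref{up} and \eqref{down}, we obtain
\[ H_i(c)|\tilde y_i(c)|\le|Y_i(c)|\le H_i(c)\bigl(|\tilde y_i(c)|-|\tilde y_i(b)|\bigr). \]
Hence $\tilde y_i(b)=0$, that is $b=\tilde b$. Since $b\le1/\lambda<1$, the point $\tilde b$ is an interior zero of $\tilde y_i$, and $b$ is the corresponding zero of $Y_i$. As $b>c$, this contradicts our choice.

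Consequently, for every $(i,l)$ we have $b<\tilde b$. We also have $a<\tilde a$ unless both are $0$, and $c<\tilde c$ unless both are $0$.

\medskip
\noindent\textit{Step 3. The inequalities in \textup{(b)} are strict up to the endpoints.}
We claim that
\begin{equation}\label{strict}
X_i(\lambda r)<\tilde X_i(r)\qquad\text{whenever }\tilde a\le r\le b\text{ and }r>0.
\end{equation}
Note that $a<r<\tilde b$ by Step 2. If $\tilde y_i(r)=0$, then $r=\tilde a$ and \eqref{strict} follows from \eqref{infinite}. The same holds if $Y_i(r)=0$, in which case $r=b$. So let both values be nonzero. If also $\tilde y_i'(r)\ne0$, then
\begin{equation}\label{ratio}
\left|\frac{X_i(\lambda r)}{\tilde X_i(r)}\right|=\frac{H_i(r)|\tilde y_i(r)|}{|Y_i(r)|}.
\end{equation}
There are three cases.

If $c<r<\tilde c$, then $X_i(\lambda r)<0<\tilde X_i(r)$.

If $\tilde c\le r<b$, then $X_i(\lambda r)<0$ and $\tilde X_i(r)\le0$, so we may assume $\tilde y_i'(r)\ne0$. Since $\tilde y_i(b)\ne0$, inequality \eqref{down} shows that the quotient \eqref{ratio} is larger than $1$. This gives \eqref{strict}. In particular, \eqref{strict} is now proved for all initial intervals.

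If $\tilde a<r\le c$, then $X_i(\lambda r)\ge0$ and $\tilde X_i(r)>0$, and we must show that the quotient \eqref{ratio} is less than $1$. When $\tilde a>0$, this follows from \eqref{up}, because $Y_i(\tilde a)\ne0$. When $\tilde a=0$, we are in the ball, $l=1$ and $i$ is even. The first nodal interval of $y_{i+1}$ is then initial, so \eqref{strict} holds for it. By \eqref{H}, $H_i$ is strictly decreasing on $(0,c)$. Hence $\int_0^rH_i|\tilde y_i'|>H_i(r)|\tilde y_i(r)|$, as required.

\medskip
\noindent\textit{Step 4. Openness.}
We first deal with the centre of the ball. Let $i=2h-1$ be odd. Since $i\notin\cL$, we have $v_h(0)\ne0$ and $|v_h|$ decreases near $0$. Likewise $v_{h+1}(0)\ne0$. Integration of \eqref{second} gives
\begin{equation}\label{origin}
X_i(r)=-\gamma_ir^{\theta_i}(1+o(1)),\qquad\tilde X_i(r)=-\tilde\gamma_ir^{\theta_i}(1+o(1))\qquad\text{as }r\to0,
\end{equation}
with $\gamma_i,\tilde\gamma_i>0$. Here $\theta_i=2+\beta_j$ if $\kappa_h=K_j$, and $\theta_i=2$ otherwise. Letting $r\to0$ in \eqref{down} and \eqref{ratio} for $l=1$, we find
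\[ \frac{\gamma_i\lambda^{\theta_i}}{\tilde\gamma_i}\ge\left(1-\frac{|\tilde y_i(b)|}{|\tilde y_i(0)|}\right)^{-1}>1. \]
So there is $\delta>0$ such that, for all $\mu$ close to $\lambda$, no component of $y(\mu\,\cdot)$ or of $\tilde y$ vanishes in $(0,\delta)$, and $X_i(\mu r)\le\tilde X_i(r)$ there for all odd $i$.

For even $i$ we use the following observation, valid for any dilation factor $\mu\ge1$.
\begin{itemize}
\item[($*$)] Let $i$ be even. If $y_{i+1}(\mu\,\cdot)$ and $\tilde y_{i+1}$ have no zeros in $(0,s)$ and $X_{i+1}(\mu r)\le\tilde X_{i+1}(r)$ there, then $X_i(\mu r)\le\tilde X_i(r)$ in $(0,s)$.
\end{itemize}
Indeed, the quotient \eqref{H} is then nonincreasing on $(0,s)$, and \eqref{up} holds there with $\tilde a=0$. Thus (b) holds on $(0,\delta)$ for all $i$ and all $\mu$ close to $\lambda$. In an annulus we simply put $\delta=r_0$.

By Step 2, condition (a) holds for all $\mu$ close to $\lambda$. Suppose that (b) fails along a sequence $\mu_\ell\to\lambda$, at points $r_\ell\ge\delta$. Passing to a subsequence, we may assume that $(i,l)$ is fixed and that $r_\ell\to r\in[\tilde a,b]$. Then $r>0$ and $X_i(\lambda r)\ge\tilde X_i(r)$, which contradicts \eqref{strict}. This proves openness.

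\medskip
\noindent\textit{Step 5. Large values of $\lambda$ are admissible.}
In an annulus this is clear: for $\lambda>1/r_0$ the domain of $Y$ lies to the left of that of $\tilde y$.

In the ball, choose $\delta\in(0,1)$ so that no component of $\tilde y$ vanishes in $(0,\delta]$, and let $\lambda>1/\delta$. Then (a) holds, $O_{i,l}$ is empty for $l\ge2$, and $O_{i,1}=\lambda^{-1}J_{i,1}\subset(0,\delta)$.

Let $i$ be odd. The function $X_i$ is negative on $J_{i,1}$. By \eqref{infinite} and \eqref{origin}, there are $\gamma,C>0$ such that $-X_i(r)\ge\gamma r^{\theta_i}$ on $J_{i,1}$ and $-\tilde X_i(r)\le Cr^{\theta_i}$ on $(0,\delta)$. Hence (b) holds as soon as $\gamma\lambda^{\theta_i}\ge C$.

Let $i$ be even. Then (b) holds on $\lambda^{-1}J_{i+1,1}$ by ($*$). On the rest of $O_{i,1}$ we have $X_i(\lambda r)\le0<\tilde X_i(r)$.

\subsection{Conclusion of the proof}
By connectedness every $\lambda>1$ is admissible, and hence so is $\lambda=1$. The same is true with $y$ and $\tilde y$ exchanged. Therefore $y_i$ and $\tilde y_i$ have the same zeros, and $X_i=\tilde X_i$. The quotient $y_i/\tilde y_i$ is constant on each nodal interval, and it is continuous across the zeros because these are simple. Thus $y_i=\tau_i\tilde y_i$ with constants $\tau_i\ne0$.

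By \eqref{first}, $\tau_i=\varphi_{e_i}(\tau_{i+1})$ for all $i$, so that $\tau_1=\varphi_P(\tau_1)$. Since $P\ne1$, the $\tau_i$ are all equal to $1$ or all equal to $-1$. This proves uniqueness.

Each block contains $\alpha_j$ indices of $\cL$ and $\alpha_j$ indices of $\cR$. Summing \eqref{zeros} over a block, we see that $u_j$ and $u_{j+1}$ have the same number of zeros. These are simple by Lemma \ref{lem:count}. Taking $\tilde y=y$ in \eqref{strict}, for all $\lambda>1$, shows that $X_i$ is strictly decreasing on each nodal interval. The last assertion of the theorem is Lemma \ref{lem:finite}. \qed

\section{Proof of Theorem \ref{thm:ex}}

\noindent In this section $K_j\equiv1$ and $P>1$. The relations $\sigma_{h+1}=(\sigma_h+2)/q_h$, $h\in\Z/n\Z$, have a unique solution, and it is positive. System \eqref{second} is invariant under
\begin{equation}\label{scale}
v_h(r)\mapsto\lambda^{\sigma_h}v_h(\lambda r),\qquad\lambda>0.
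\end{equation}

\subsection{Entire solutions and nonexistence}

\begin{lemma}\label{lem:entire}
Let $y$ come from a radial solution of \eqref{second} in $\R^N$ such that $v_1$ is bounded and has finitely many zeros. Then $y$ is balanced on $(0,\infty)$, the sets $\cL$ and $\cR$ consist of the even and of the odd indices respectively, and all components have the same number of zeros.
\end{lemma}

\begin{proof}
By \eqref{rolle}, all components have finitely many zeros. So each $v_h$ has a limit in $[-\infty,\infty]$ as $r\to\infty$. If the limit of $v_{h+1}$ is not zero, integration of \eqref{second} gives $|v_h|\to\infty$. Going backwards around the cycle, we would find that $v_1$ is unbounded. Hence all $v_h$ tend to zero. Since $w_h(0)=0$, the assertions follow from Lemma \ref{lem:shape}.
\end{proof}

The next lemma compares the first nodal intervals of one solution with the last nodal intervals of another. The two solutions are allowed to coincide.

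\begin{lemma}\label{lem:tail}
Let $\tilde y$ be as in Lemma \ref{lem:entire}, for exponents $\tilde q_h\le q_h$. Let $y$ come from a radial solution of \eqref{second} in a closed ball of radius $R$, or in $\R^N$ with $R=\infty$, and let $y$ be balanced on $(0,R)$. Then at least one $v_h$ has no finite zero in $(0,R]$.
\end{lemma}

\begin{proof}
Suppose that every $v_h$ has a first zero $b_h<\infty$. By Lemma \ref{lem:shape}, $(0,b_h)$ is an initial interval. Since $|v_h|$ decreases near $0$, the numbers $v_h(0)$ and $v_{h+1}(0)$ have the same sign. We may thus assume that $v_h>0$ and $w_h>0$ on $(0,b_h)$ for all $h$. The function $w_h$ has at most one critical point in $(0,b_h)$, so $v_{h+1}\le0$ on $[b_{h+1},b_h)$ whenever this interval is nonempty. Define
\[ \eta_h(r)=-\frac{rv_h(r)}{v_h'(r)}\quad\text{for }0<r<b_h,\qquad\eta_h(r)=0\quad\text{for }r\ge b_h. \]
By \eqref{infinite} and \eqref{origin}, $\eta_h$ is continuous on $[0,\infty)$ and $\eta_h(0)>0$.

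Let $c_h\ge0$ be the largest zero of $\tilde w_h$. On $(c_h,\infty)$, which is a final interval, $|\tilde w_h|$ increases while $|\tilde v_h|$ decreases to zero. Hence $\tilde v_h$, $\tilde w_h$ and $\tilde v_{h+1}$ have the same sign there. We may assume that this sign is positive for all $h$. Define
\[ \xi_h(r)=-\frac{\tilde v_h'(r)}{r\tilde v_h(r)}\quad\text{for }r>c_h,\qquad\xi_h(r)=0\quad\text{for }0<r\le c_h. \]
This function extends continuously to $[0,\infty)$. The interval $(c_h,\infty)$ lies in the last nodal interval of $\tilde v_{h+1}$, and in that nodal interval $\tilde v_{h+1}$ increases to the left of $c_{h+1}$. Therefore
\begin{equation}\label{xi}
-\frac{\tilde v_{h+1}'}{r\tilde v_{h+1}}\le\xi_{h+1}\qquad\text{on }(c_h,\infty).
\end{equation}

The scaling \eqref{scale} replaces $\eta_h(r)$ by $\lambda^{-2}\eta_h(\lambda r)$. The function
\[ \lambda\mapsto\max_h\ \sup_{r\ge0}\ \lambda^{-2}\eta_h(\lambda r)\xi_h(r) \]
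is continuous on $(0,\infty)$. It tends to $\infty$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. After rescaling $y$, we may therefore assume that
\begin{equation}\label{one}
\max_h\ \sup_{r\ge0}\ \eta_h(r)\xi_h(r)=1.
\end{equation}

Fix $h$. The product $\eta_h\xi_h$ vanishes for $r>0$ outside $(c_h,b_h)$. Suppose this interval is nonempty, and put on it
\[ F=\frac{w_h'}{\tilde w_h'}=\frac{\varphi_{q_h}(v_{h+1})}{\tilde v_{h+1}^{\,\tilde q_h}}. \]
For $r<b_{h+1}$ we have $F>0$, and by \eqref{xi} and \eqref{one},
\[ \frac{F'}{F}\le r\left(-\frac{q_h}{\eta_{h+1}}+\tilde q_h\xi_{h+1}\right)\le0. \]
For such $r$ it follows that
\[ w_h(r)=w_h(c_h)+\int_{c_h}^rF\tilde w_h'\ge F(r)\tilde w_h(r). \]
For $r\ge b_{h+1}$ the inequality $w_h\ge F\tilde w_h$ is trivial, since $F\le0$.

Hence $Q=w_h/\tilde w_h=v_h'/\tilde v_h'$ is nonincreasing on $(c_h,b_h)$, and
\[ v_h(r)=\int_r^{b_h}Q\,|\tilde v_h'|\le Q(r)\bigl(\tilde v_h(r)-\tilde v_h(b_h)\bigr). \]
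We conclude that
\[ \eta_h\xi_h=\frac{v_h}{Q\tilde v_h}\le1-\frac{\tilde v_h(b_h)}{\tilde v_h(c_h)}<1\qquad\text{on }(c_h,b_h). \]
As $h$ is arbitrary, this contradicts \eqref{one}.
\end{proof}

A nontrivial radial solution of \eqref{sys} in $B_1$ is balanced, by Lemmas \ref{lem:finite} and \ref{lem:shape}. The first nodal interval of each $v_h$ is initial, so each $v_h$ has a zero in $(0,1]$. Lemma \ref{lem:tail} therefore gives the following.

\begin{lemma}\label{lem:nonex}
If \textup{(B)} holds for exponents $\tilde p_j\le p_j$, then \eqref{sys} has no nontrivial radial solution in $B_1$.
\end{lemma}

\subsection{Existence}
Fix $k\ge0$ and assume that \eqref{sys} has no radial solution with $k$ nodes. We show that $\Omega=B_1$ and that (B) holds.

\medskip
\noindent\textit{Step 1. A problem with one boundary condition removed.}
Identify continuous radial functions with elements of $E=C([r_0,1])$. Let $G_j$ be the solution operator of the radial Dirichlet problem for $(-\Delta)^{\alpha_j}$. It is bounded from $E$ to $C^{2\alpha_j}([r_0,1])$. The map
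\[ \cT=G_1\circ\varphi_{p_1}\circ G_2\circ\varphi_{p_2}\circ\dots\circ G_m\circ\varphi_{p_m} \]
is odd and continuous from $E$ to $C^{2\alpha_1}([r_0,1])$, and $\|\cT u\|_{C^{2\alpha_1}}\le C\|u\|_E^P$. In particular $\cT:E\to E$ is compact.

Let $\omega$ be the radial solution of $\Delta^{\alpha_1}\omega=0$ that satisfies all the Dirichlet conditions except one, namely $\omega^{(\alpha_1-1)}(1)=1$. In the ball, $\omega$ is a nonzero multiple of $(1-r^2)^{\alpha_1-1}$. In an annulus, repeated use of Rolle's theorem shows that $\omega$ has at most $2\alpha_1-1$ zeros in $[r_0,1]$, counted with multiplicity. These are all accounted for by the boundary conditions. So $\omega$ has no zero in $(r_0,1)$, and $\omega^{(\alpha_1)}(r_0)\ne0$.

Set
\[ \Sigma=\{(t,u)\in\R\times E:\ u=t\omega+\cT u\}. \]
This set is closed and symmetric, and its bounded closed subsets are compact. On $\Sigma$, convergence in $\R\times E$ implies convergence of $u$ in $C^{2\alpha_1}([r_0,1])$. A point of $\Sigma$ gives a radial solution of the equations in \eqref{sys} with $u_1=u$. It satisfies all the boundary conditions, except that $u^{(\alpha_1-1)}(1)=t$.

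\medskip
\noindent\textit{Step 2. The number of nodes on $\Sigma$.}
Let $(t,u)\in\Sigma\setminus\{0\}$. By Lemma \ref{lem:finite}, $u$ has a finite number $Z(t,u)$ of zeros in $(r_0,1)$. Since $\#\cL\ge n$ and $\#\cR\ge n-1$, Lemma \ref{lem:shape} gives $\cN\equiv n$, $\#\cL=n$ and $\#\cR\le n$. This has three consequences.
\begin{itemize}
\item The zeros of $u$ in $(r_0,1)$ are simple.
\item We have $u(0)\ne0$ in the ball, and $u^{(\alpha_1)}(r_0)\ne0$ in an annulus.
\item At $r=1$, the function $u$ vanishes exactly to order $\alpha_1-1$ if $t\ne0$, and exactly to order $\alpha_1$ if $t=0$.
\end{itemize}
By Rolle's theorem, $Z$ is therefore locally constant near points with $t\ne0$. Near a point $(0,u)\ne0$, it takes only the values $Z(0,u)$ and $Z(0,u)+1$.

If $(t,u)\in\Sigma\setminus\{0\}$ is small, the inequality $\|u\|_E\le C|t|+C\|u\|_E^P$ gives $t\ne0$ and $\|u\|_E\le2C|t|$. Hence $u/t\to\omega$ in $C^{2\alpha_1}$ as $(t,u)\to0$, and $Z=0$ near the origin. We put $Z(0,0)=0$.

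By assumption, $Z(0,u)\ne k$ for all nonzero points $(0,u)$ of $\Sigma$. It follows that
\[ \Sigma_k=\{(t,u)\in\Sigma:\ Z(t,u)\le k\} \]
is both open and closed in $\Sigma$.

\medskip
\noindent\textit{Step 3. The set $\Sigma_k$ is unbounded.}
Otherwise $\Sigma_k$ is compact and has positive distance from $\Sigma\setminus\Sigma_k$. For small $\varepsilon$, its open $\varepsilon$-neighbourhood $\mathcal O$ in $\R\times E$ is bounded and symmetric, contains $0$, and satisfies $\partial\mathcal O\cap\Sigma=\emptyset$. The map
\[ \Phi(t,u)=(t,u)-(t,\,t\omega+\cT u) \]
is an odd compact perturbation of the identity without zeros on $\partial\mathcal O$. By Borsuk's theorem \cite[Theorem 8.3]{Dei}, its Leray--Schauder degree on $\mathcal O$ is odd. So $\Phi(\mathcal O)$ contains a neighbourhood of $0$. This is impossible, since the range of $\Phi$ lies in $\{0\}\times E$.

\medskip
\noindent\textit{Step 4. Blow-up.}
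On $\Sigma$ we have $|t|\le C(\|u\|_E+\|u\|_E^P)$. Hence there is a sequence in $\Sigma_k$ along which $\|u\|_E\to\infty$. For the corresponding functions $v_h^\ell$, put
\[ M_\ell=\max_h\ \max_{[r_0,1]}\ \max\Bigl\{|v_h^\ell|^{1/\sigma_h},\ |(v_h^\ell)'|^{1/(\sigma_h+1)}\Bigr\}\to\infty. \]
The functions $M_\ell^{-\sigma_h}v_h^\ell(r/M_\ell)$ solve \eqref{second} on $[M_\ell r_0,M_\ell]$. They and their first derivatives are bounded by $1$, and one of these bounds is attained at some point $R_\ell$. By the equations, the second derivatives are uniformly bounded as well. Moreover $\cN\equiv n$, and by \eqref{rolle} each component has at most $k+2n$ interior zeros.

After passing to a subsequence, we are in one of two situations.
\begin{itemize}
\item If $R_\ell\to\infty$, which is always so in an annulus, we translate $R_\ell$ to the origin. We obtain convergence in $C^1_{\rm loc}$, on $[0,\infty)$ or on $(-\infty,0]$, to a nontrivial solution of $-v_h''=\varphi_{q_h}(v_{h+1})$ with $v_h$ and $v_h'$ bounded. With $w_h=-v_h'$, this is \eqref{first} with $\rho_i\equiv1$.
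\item If $R_\ell$ is bounded, then $\Omega=B_1$. We obtain convergence in $C^1_{\rm loc}$ to a nontrivial bounded radial solution of \eqref{second} in $\R^N$.
\end{itemize}
In both situations the zeros of the limit are isolated, by Lemma \ref{lem:finite}. The identity $\cN\equiv n$ passes to the limit, since $\cN$ depends only on the signs of the components. By Lemma \ref{lem:count}, the interior zeros of the limit are simple, so they persist along the sequence. Hence each component of the limit has finitely many zeros.

In the first situation, each $y_i$ is bounded and eventually monotone, so it has a finite limit at the infinite end of the half-line. The limit of $y_{i+1}$ must be zero, since $y_i$ is bounded. Thus all components tend monotonically to zero. This gives $\cN=2n$ near $+\infty$, or $\cN=0$ near $-\infty$, and contradicts $\cN\equiv n$.

We are therefore in the second situation, and Lemma \ref{lem:entire} applies to the limit. If its components had zeros in $(0,\infty)$, then all $v_h$ would have one, contrary to Lemma \ref{lem:tail} with $\tilde y=y$. So $(0,\infty)$ is an initial interval for every $v_h$. As in the proof of Lemma \ref{lem:tail}, all $v_h$ then have the same sign. This proves (B).

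\medskip
We have shown that no nodal class is empty in an annulus, and that in the ball (B) holds if some nodal class is empty. Together with Theorem \ref{thm:uniq} and Lemma \ref{lem:nonex}, this proves (i) and (ii). If (B) holds for $\tilde p_j\le p_j$, Lemma \ref{lem:nonex} excludes (A) for the exponents $p_j$. By (ii), (B) then holds for these exponents, which proves (iii). \qed

\subsection{The critical hyperbola: proof of Corollaries \ref{cor:eq} and \ref{cor:ham}}
Assume \eqref{hyp}, and let $G$ be the solution operator of the Dirichlet problem for $(-\Delta)^\alpha$ in $B_1$. By $L^s$ estimates \cite[Chapter 2]{GGS} and the Rellich--Kondrachov theorem, $G$ is compact from $L^{(q+1)/q}$ to $L^{p+1}$. Hence $\|Gf\|_{p+1}$ attains its maximum among radial functions $f$ of unit norm in $L^{(q+1)/q}$. With $u=Gf$ and $v=\varphi_{1/q}(f)$, the Euler--Lagrange equation reads
\[ u=G\varphi_q(v),\qquad\mu v=G\varphi_p(u),\qquad\mu>0. \]
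Since $pq\ne1$, suitable multiples of $u$ and $v$ solve \eqref{ham}. They are classical solutions by the usual subcritical bootstrap. By Theorem \ref{thm:ex}, (A) holds.

Conversely, let $(u,v)$ be a nontrivial radial solution. For $U\in C^{2\alpha}(\overline{B_1})$ satisfying the Dirichlet conditions, the Pucci--Serrin identity \cite{PS} states that
\[ 2\int_{B_1}(x\cdot\nabla U)(-\Delta)^\alpha U=-(N-2\alpha)\int_{B_1}U(-\Delta)^\alpha U-\int_{\partial B_1}(\partial_\nu^\alpha U)^2. \]
We polarize this identity and use $\int|u|^{p+1}=\int v(-\Delta)^\alpha u=\int|v|^{q+1}$. The result is
\[ \left(\frac N{p+1}+\frac N{q+1}-(N-2\alpha)\right)\int_{B_1}|u|^{p+1}=|\partial B_1|\,u^{(\alpha)}(1)\,v^{(\alpha)}(1). \]
Since the solution is balanced, the two derivatives on the right are nonzero. The functions $u$ and $v$ have the same sign at the origin and the same number of simple zeros in $(0,1)$. So they have the same sign near $r=1$, and the right-hand side is positive. This gives \eqref{hyp} and proves Corollary \ref{cor:ham}.

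We turn to Corollary \ref{cor:eq}. For an annulus, it is contained in Theorems \ref{thm:uniq} and \ref{thm:ex}. For the ball take $q=p$, so that \eqref{hyp} becomes $(N-2\alpha)p<N+2\alpha$. A solution $u$ of \eqref{eq} gives the solution $(u,u)$ of \eqref{ham}. Conversely, let $(u,v)$ be a radial solution of \eqref{ham} with $k$ nodes. Then $(v,u)$ is one as well, and $u(0)v(0)>0$, so $u=v$ by Theorem \ref{thm:uniq}. The assertion now follows from Corollary \ref{cor:ham} and the last statement of Theorem \ref{thm:uniq}. \qed

\subsection{Navier and natural boundary conditions: proof of Corollary \ref{cor:bc}}
Introduce the intermediate powers of $-\Delta$ applied to $u_j$ as new unknowns. The problem then takes the form \eqref{sys}, with additional equations whose exponents and weights are equal to $1$. The product $P$ is unchanged, so Theorems \ref{thm:uniq} and \ref{thm:ex} apply. System \eqref{second} is the same for all factorizations. By Lemma \ref{lem:entire} and Step 4 above, (B) is equivalent in each case to the existence of a radial solution of \eqref{second} in $\R^N$ with all $v_h$ positive and bounded. \qed

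\subsection*{Open problem}
Theorem \ref{thm:ex} shows that, for any orders, the exponents for which the ball carries nontrivial radial solutions form a set that is stable under decreasing the exponents, as long as $P>1$. This set is the same for all nodal classes and for all the boundary conditions considered here. Its boundary is identified above in two variational cases. We do not know whether it has an explicit description in general, already for two equations of different orders.

\end{document}
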